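\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\begin{document}

\title{A polynomial grid theorem for clique-width\\ in counting monadic second-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that fixed formulas of monadic second-order logic, with set parameters
and the even cardinality predicate, define in every graph of large clique-width
$k$ all graphs with at most $k^{1/64}$ vertices and edges. In particular they
define a grid of polynomial size. For rank-width $k$ we obtain the bound
$k^{1-\varepsilon}$, whose exponent is optimal. We deduce a converse to the
evaluation algorithms for monadic second-order graph polynomials. Under a
non-uniform exponential time hypothesis, these polynomials can all be evaluated
in polynomial time on a class of graphs only if the class has polylogarithmic
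clique-width and rank-width at most $(\log n)^{1+o(1)}$.
\end{abstract}

\section{Introduction}

An \emph{MS-polynomial} enumerates the tuples of sets of vertices that satisfy a
formula of monadic second-order logic. Here and below, this logic includes the
predicates that count modulo fixed integers. Courcelle [Cou] shows that the
multivariate interlace polynomial is an MS-polynomial. Building on [CMR], he also
shows that every MS-polynomial can be evaluated in polynomial time on graphs of
bounded clique-width.

Is clique-width the true limit of this method? There could be a class of graphs
whose clique-width grows like a power of the number $n$ of vertices, and on which
all MS-polynomials are easy for some other reason. To exclude this, one must find
inside \emph{every} graph of clique-width $k$ a definable structure that can hold
a hard instance of size polynomial in $k$.

\bigskip

For tree-width, such structures are known. Kreutzer and Tazari [KreTaz] and
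Ganian et al.\ [Gan+] use them to prove that monadic second-order model checking
is intractable on subgraph-closed classes whose tree-width exceeds every
polylogarithmic bound, under complexity hypotheses and regularity conditions on
the class. Chekuri and Chuzhoy [CheChu] prove that tree-width $k$ forces a grid
minor of side $k^{\Omega(1)}$.

For clique-width, the basic result is due to Courcelle and Oum [CouOum]:
arbitrarily large grids are definable in every class of unbounded clique-width.
This proves a form of Seese's conjecture. (The original form, without counting,
is treated in the recent preprint [Sie].) Their proof rests on the grid theorem
for binary matroids [GGW]. One can use instead the grid theorem for vertex-minors
[GKMW]. Both theorems are proved by Ramsey arguments, and to our knowledge no
polynomial bound was known, in terms of either clique-width or rank-width. For
clique-width there is a further obstacle. It can be exponential in the
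tree-width [CorRot], hence in the rank-width, and taking vertex-minors does not
increase rank-width.

\bigskip

We obtain polynomial bounds for both parameters. The \emph{size} of a graph is
the total number of its vertices and edges. For $k$ large enough, we prove the
following.

\medskip

(1) For each $\varepsilon>0$, fixed formulas with set parameters define all
graphs of size at most $k^{1-\varepsilon}$ in every graph of rank-width $k$
(Theorem 10). No fixed formulas can go beyond size $O(k/\log k)$.

\medskip

(2) Fixed formulas with set parameters define all graphs of size at most
$k^{1/64}$ in every graph of clique-width $k$ (Theorem 11).

\medskip

(3) A fixed MS-polynomial has the permanent of order $k^{1/2-\varepsilon}$ as a
projection on every graph of rank-width $k$ (Corollary 14). Under a non-uniform
exponential time hypothesis, a class on which all MS-polynomials can be evaluated
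in polynomial time has clique-width $(\log n)^{O(1)}$ and rank-width at most
$(\log n)^{1+o(1)}$ (Corollary 16). There are such classes of rank-width
$\Theta(\log n)$.

\bigskip

The proofs use no excluded minor theorem. A graph of large rank-width contains a
large well-linked set. Two disjoint subsets of it can be linked exactly when they
have the same cardinality, and linking is a matter of linear algebra over GF(2).
Hence the logic can compare cardinalities there. It is classical that such
comparisons, together with a linear order, suffice for coding computations (see
[KlaRue]). Our main task is thus to define a linear order on a large part of a
well-linked set. Definable orders on whole graphs are studied in [BluCou].

\bigskip

The sections are the following: 2. Definitions and basic facts, 3. Comparing
cardinalities, 4. Defining a linear order, 5. The grid theorems, 6. Lower bounds
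for monadic second-order polynomials, 7. Conclusion, 8. References.

\section{Definitions and basic facts}

A graph $G=(V,A)$ is finite and is given by a symmetric matrix $A$ over GF(2).
Loops are allowed. As in [Cou], $G\nabla B$ is obtained by toggling the loops at
the vertices of $B$. All linear algebra is over GF(2), and we identify a set with
its characteristic vector. We write $A[R,C]$ for the submatrix with rows $R$ and
columns $C$, and $rk[R,C]$ for its rank. The matrix with no rows and no columns
is nonsingular. Logarithms are in base 2.

\bigskip

\textit{Rank-width and clique-width}

\bigskip

The \emph{cut-rank} of $U\subseteq V$ is $\rho(U)=rk[U,V-U]$. A
\emph{decomposition} of $G$ is a tree with set of leaves $V$ whose other nodes
have degree 3. Each edge of the tree splits $V$ into two sets, called
\emph{sides}. The \emph{rank-width} $rwd(G)$ is the least $k$ such that, in some
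decomposition, all sides have cut-rank at most $k$.

The \emph{clique-width} $cwd(G)$ is the least number of labels needed to build
$G$ from single vertices by disjoint unions, renamings of labels, and additions
of all edges between two labels.

A set $W\subseteq V$ is \emph{well-linked} if
\[
\rho(U)\geq\min\{|W\cap U|,|W-U|\}\quad\text{for every }U\subseteq V.
\]
Every subset of a well-linked set is well-linked.

\bigskip

\textbf{Lemma 1} : (1) For all sets $R_1,R_2,C_1,C_2$ we have
\[
rk[R_1,C_1]+rk[R_2,C_2]\geq rk[R_1\cup R_2,C_1\cap C_2]+rk[R_1\cap R_2,C_1\cup C_2].
\]
In particular $\rho$ is submodular.

(2) If $rwd(G)>k\geq 2$, then $G$ has a well-linked set with $k$ elements.

(3) In every decomposition of $G$, there is a side $U$ such that $A[U,V-U]$ has
at least $cwd(G)/2$ distinct rows.

\bigskip

\textbf{Proof} : Assertion (1) is standard, see [OumSey]. Assertion (2) is
Theorem 5.2 of [OumSey]. Assertion (3) is in [Rao], and we recall the argument.
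Assume that every side has at most $N$ distinct rows. Root the tree in the middle
of an edge. We build $G[U]$ from the leaves up, with one label for each distinct
row of $A[U,V-U]$. If $U$ is the union of its children $U_1$ and $U_2$, we give
them disjoint sets of labels. Adjacency between $U_1$ and $U_2$ depends only on
the labels, so we can add these edges and then merge labels. Hence
$cwd(G)\leq2N$. $\square$

\bigskip

\textit{Definability}

\bigskip

\emph{MS formulas} quantify over vertices and sets of vertices. They use
adjacency, equality, membership and counting modulo fixed integers. The only
counting predicate needed in our constructions is $Even(X)$, which says that
$|X|$ is even.

A relation between vertices and sets of vertices is \emph{definable} if an MS
formula defines it with the help of finitely many sets of vertices, called
\emph{parameters}. The values of the parameters may depend on all the data.
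\emph{The formula never depends on the graph, nor on the sets and integers under
consideration}; it may depend only on the constant $\varepsilon$. Formulas for
finitely many cases can be merged, because parameters can indicate by being empty
or not which case applies.

A matrix whose rows and columns are indexed by vertices is definable if its index
sets and the set of positions of its entries 1 are. A family of sets
$(S(h))_{h\in H}$, with $H\subseteq V$, is treated as the matrix with rows
$S(h)$.

\bigskip

\textbf{Lemma 2} : (1) For a definable matrix, the relation ``$Y$ is the sum of
the rows indexed by $X$'' is definable, and so is the nonsingularity of a
submatrix. Sums, products and inverses of definable matrices are definable.

(2) If $H$ has a definable linear order, then the lexicographic order on the
subsets of $H$ is definable. Hence, if a definable $H\times E$ matrix has
distinct columns, then $E$ has a definable linear order.

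\bigskip

\textbf{Proof} : (1) This is the method of [CouOum]. An entry of a sum of rows,
or of a product, is the parity of a definable set. A matrix is nonsingular iff no
nonempty set of rows and no nonempty set of columns has sum zero. Row $y$ of the
inverse is the unique set of rows with sum $\{y\}$.

(2) Two sets are compared at the least element of their symmetric difference.
$\square$

\bigskip

A \emph{transduction} $\tau$ is a pair of MS formulas $\delta(x)$, $\eta(x,y)$
with parameters $Z_1,\ldots,Z_q$. It \emph{defines} a loop-free graph $\Gamma$ in
$G$ if, for some values of the parameters, the vertices satisfying $\delta$, with
adjacency given by $\eta$, form a graph isomorphic to $\Gamma$.

We say that $\tau$ is \emph{$N$-universal} on $G$ if it defines in $G$ every
loop-free graph $\Gamma$ of size at most $N$, in the following effective way.
There is a list of $N^{O(1)}$ vertices, independent of $\Gamma$, such that each
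parameter either is independent of $\Gamma$, or is a subset of the list whose
characteristic word is computed from $\Gamma$ and $N$ in time $N^{O(1)}$.

\section{Comparing cardinalities}

\textbf{Definition 3} : \textit{Linked sets.}

For disjoint sets $S,T\subseteq V$, let $\kappa(S,T)$ be the minimum of $\rho(U)$
over all $U$ such that $S\subseteq U\subseteq V-T$. We say that $S$ and $T$ are
\emph{linked} if they are disjoint and $|S|=|T|=\kappa(S,T)$.

\bigskip

The next lemma is a determinantal form of the linking theorem of Tutte, as
extended to cut-rank by Oum [Oum]. We prove it in the form that we need.

\bigskip

\textbf{Lemma 4} : Two disjoint sets $S$ and $T$ are linked iff there are sets
$B\subseteq Y\subseteq V-(S\cup T)$ such that, $A'$ being the matrix of
$G\nabla B$, both $A'[S\cup Y,T\cup Y]$ and $A'[Y,Y]$ are nonsingular.
Consequently:

(1) The relation ``$S$ and $T$ are linked'' is definable.

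(2) If $S$ and $T$ are linked and $S$ has a definable linear order, then so has
$T$.

\bigskip

\textbf{Proof} : Assume that $B$ and $Y$ exist. Then $|S|=|T|$. Let
$S\subseteq U\subseteq V-T$. Delete from $A'[S\cup Y,T\cup Y]$ the rows in $Y-U$
and the columns in $Y\cap U$. We have deleted $|Y|$ lines, and what remains is a
submatrix of $A[U,V-U]$. Hence $\rho(U)\geq|S|$. Since
$\kappa(S,T)\leq\rho(S)\leq|S|$, the sets are linked.

Conversely, let $S$ and $T$ be linked, with $t$ elements each. Consider pairs
$(Y,M)$ of disjoint subsets of $V-(S\cup T)$ such that
\begin{equation}
rk[S\cup Y\cup U,\;T\cup Y\cup(M-U)]\geq t+|Y|\quad\text{for all }U\subseteq M.
\label{link}
\end{equation}
The pair $(\varnothing,V-(S\cup T))$ is one of them. If $(Y,M)$ satisfies
(\ref{link}) and $v\in M$, then so does $(Y,M-v)$ or $(Y\cup v,M-v)$. Otherwise
the condition fails for these two pairs at sets $U_1$ and $U_2$, with ranks at
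most $t+|Y|-1$ and $t+|Y|$. By Lemma 1(1), the sum of these two ranks is at least
the sum of the left-hand sides of (\ref{link}) for $U=U_1\cup U_2\cup v$ and
$U=U_1\cap U_2$. This is a contradiction. We thus reach a pair with
$M=\varnothing$, and then $A[S\cup Y,T\cup Y]$ is nonsingular.

A pair $(B,Y)$ gives each vertex outside $S\cup T$ one of three states: not in
$Y$, in $Y-B$, or in $B$. Each of the two determinants of the statement equals 1
for some assignment of states: the first by the previous paragraph, the second
for $Y=\varnothing$. If only the state of one vertex $v$ varies, then the three
values of either determinant have sum zero, by linearity in row $v$. So if one of
these values is 1, two of them are.

Fix now the states one vertex at a time. We maintain that, for each determinant
separately, the partial assignment has an extension giving it value 1. At each
vertex, each determinant permits at least two of the three states, so both permit
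a common one. At the end both determinants equal 1.

Assertion (1) follows from Lemma 2. For (2), take $B$ and $Y$ as parameters. The
Schur complement $A[S,T]+A[S,Y]A'[Y,Y]^{-1}A[Y,T]$ is a definable nonsingular
$S\times T$ matrix, and Lemma 2(2) applies. $\square$

\bigskip

If $X$ and $Y$ are subsets of a well-linked set, then $|X|=|Y|$ iff $X-Y$ and
$Y-X$ are linked. Hence \emph{the cardinalities of subsets of a well-linked set
can be compared by an MS formula}. We now extend this comparison to a rank
function defined on all sets of vertices.

\bigskip

Let $W$ be well-linked, with $|W|=3m$ and $m\geq2$. A set $U$ is \emph{small} if
$|U\cap W|<m$. If $\rho(U)<m$, then $U$ or $V-U$ is small. We let
\[
r(X)=\min\bigl(\{m\}\cup\{\rho(U)\mid X\subseteq U,\ U\text{ is small}\}\bigr).
\]
This is the construction of the matroid of a tangle [RobSey, GGRW]. A set $X$ is
\emph{free} if $r(X)=|X|$.

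\bigskip

\textbf{Lemma 5} : (1) The function $r$ is the rank function of a matroid on $V$.
The subsets of $W$ with at most $m$ elements are free, and $r(V)=m$.

(2) For every $U$ we have $\min\{r(U),r(V-U)\}\leq\rho(U)$.

(3) If $r(X)<m$, there is $U\supseteq X$ such that $\rho(U)=r(U)=r(X)$.

(4) A set $X$ is free iff $|W-X|\geq m$ and every $m$-element subset of $W-X$ has
a subset linked to $X$.

\bigskip

\textbf{Proof} : (1) The function $r$ is monotone, $r(\varnothing)=0$ and
$r(\{v\})\leq1$. The inequality $r(X)+r(X')\geq r(X\cap X')+r(X\cup X')$ is clear
if $r(X)$ or $r(X')$ is $m$. Otherwise let $U$ and $U'$ be small sets realizing
the two minima. The set $U\cap U'$ is small, so $r(X\cap X')\leq\rho(U\cap U')$.
The complement of $U\cup U'$ is not small. Hence $U\cup U'$ is small or has
cut-rank at least $m$, and in both cases $r(X\cup X')\leq\rho(U\cup U')$. We
conclude by the submodularity of $\rho$. Finally, $\rho(U)\geq|U\cap W|$ for every
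small $U$, which gives the other assertions.

(2) and (3) follow from the definitions.

(4) Let $X$ be free. Then $|X|\leq m$, so $|W-X|\geq m$. Let $T\subseteq W-X$
have $m$ elements. If $X\subseteq U\subseteq V-T$ and $\rho(U)<|X|$, then $U$ is
small, because $V-U$ is not. This contradicts $r(X)=|X|$. Hence
$\kappa(X,T)=|X|$. The function $T'\mapsto\kappa(X,T')$ on the subsets of $T$ is
monotone, submodular and at most $|T'|$. It is thus the rank function of a
matroid, and any basis of this matroid is linked to $X$.

Conversely, the condition implies $|X|\leq m$. If $X$ is not free, some small
$U\supseteq X$ has $\rho(U)<|X|$. Then no subset of $W-U$ is linked to $X$,
although $|W-U|\geq m$. $\square$

\bigskip

\textbf{Proposition 6} : The relations ``$X$ is free'' and ``$r(X)\leq r(Y)$''
are definable.

\bigskip

\textbf{Proof} : Take as parameters $W$ and one of its $m$-element subsets.
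Freeness is definable by Lemmas 4(1) and 5(4). Two free sets have the same
cardinality iff they are linked to two subsets of $W$ of the same cardinality.
Finally, $r(X)\leq r(Y)$ iff every free subset of $X$ has the same cardinality as
some free subset of $Y$. $\square$

\section{Defining a linear order}

\textbf{Theorem 7} : Let $0<\varepsilon<1$. If $W$ is a large enough well-linked
set, then every subset of $W$ with at most $|W|^{1-\varepsilon}$ elements has a
definable linear order.

\bigskip

The proof is given at the end of this section. Until then we keep the notation of
Lemma 5. We let $d=\lceil m^{\varepsilon/2}\rceil$, and we assume $m$ so large
that $d\leq m/3$.

A family $(S(h))_{h\in H}$ is \emph{separated} if its sets are contained in a
common free set, are linearly independent, and any two of them differ in at least
$d$ elements. The first two conditions imply $|H|\leq m$.

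The next lemma distinguishes vertices by their degrees into random sets, as in
[BukSud]. It then orders other vertices by their adjacencies to the first ones,
as in [BES].

\bigskip

\textbf{Lemma 8} : If $(S(h))_{h\in H}$ is definable and separated, then $H$ has
a definable linear order, and so has some free set with $|H|$ elements.

\bigskip

\textbf{Proof} : Let $I$ be a free set containing all the sets $S(h)$, and let
$R$ be a uniformly random subset of $I$. For distinct sets $S,S'$ of the family,
$|S\cap R|-|S'\cap R|$ is, up to an additive constant, a binomial variable with
at least $d$ trials of probability $1/2$. It is zero with probability at most
$d^{-1/2}$.

Take independently $c=\lceil10/\varepsilon\rceil$ such sets $R_1,\ldots,R_c$.
Since $m^2d^{-c/2}<1$, they can be chosen so that the tuples
\[
(|S(h)\cap R_1|,\ldots,|S(h)\cap R_c|),\qquad h\in H,
\]
are pairwise distinct. The sets $S(h)\cap R_i$ are free. By Proposition 6, the
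lexicographic order of these tuples is definable with $R_1,\ldots,R_c$ as
additional parameters. This orders $H$.

By linear independence, the matrix of the family has a nonsingular $H\times E$
submatrix with $E\subseteq I$. The set $E$ is free, and Lemma 2(2) orders it.
$\square$

\bigskip

\textbf{Proposition 9} : Some free set with at least $m/(20d)$ elements has a
definable linear order.

\bigskip

\textbf{Proof} : By Lemma 8, we need a definable separated family with that many
sets. We first look for one among the rows of $A$. If this fails, then $A$ is the
sum of a matrix of low rank and of a matrix whose rows have small $r$-rank, and
we use paths in the latter.

\bigskip

\textit{Step 1: a maximal family of rows.} Choose $H\subseteq V$ of maximum
cardinality for which there are pairwise disjoint sets $I_1,\ldots,I_d$ such that
$I=I_1\cup\cdots\cup I_d$ is free and every $A[H,I_j]$ is nonsingular. (The empty
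set has this property.) We have $|I|=d|H|$.

Every nonempty sum of rows of $A[H,I]$ is nonzero on each $I_j$. Hence these rows
form a definable separated family. If $|H|\geq m/(10d)$ we are done. We assume
from now on that
\[
|H|\leq|I|<m/10 .
\]
By Lemma 8, the set $H$ has a definable linear order.

\bigskip

\textit{Step 2: a definable directed graph.} For $u\in V$ and $K\subseteq H$, let
$D(u,K)\subseteq V$ be the sum of row $u$ of $A$ and of the rows indexed by $K$.
We claim that for every $u$ there is a set $K$ such that
\begin{equation}
r(I\cup D(u,K))<|I|+d. \label{sparse}
\end{equation}
For $u\in H$, take $K=\{u\}$. Assume that the claim fails for some $u\notin H$.
For each $j$, let $K_j$ be the unique subset of $H$ such that $D(u,K_j)$ is
disjoint from $I_j$. As (\ref{sparse}) fails for each $K_j$, we can choose
successively distinct vertices $e_j\in D(u,K_j)-I$ such that
$I\cup\{e_1,\ldots,e_d\}$ is free. Each matrix $A[H\cup u,I_j\cup e_j]$ is
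nonsingular, because adding to its row $u$ the rows in $K_j$ leaves a single
entry 1, in column $e_j$. This contradicts the choice of $H$, and proves the
claim.

Let $D(u)=D(u,K)$, where $K$ is the lexicographically least subset of $H$
satisfying (\ref{sparse}). We write $u\rightarrow v$ if $v\in D(u)$. This
relation is definable by Lemma 2 and Proposition 6, with a subset of $W$ of
cardinality $|I|+d$ as a parameter. It has two properties:

\medskip

(a) If $X\supseteq I$, then $r(X\cup D(u))\leq r(X)+d-1$ for every $u$.

(b) If there is no arc from $U$ to $U'$, then $rk[U,U']\leq|H|$.

\medskip

Property (a) follows from (\ref{sparse}) by submodularity. In (b), every row of
$A[U,U']$ is a sum of rows of $A[H,U']$.

For $Q\subseteq V$, we let $Q^+$ be the union of $Q$ and of the sets $D(u)$ for
$u\in Q$.

\bigskip

\textit{Step 3: finding one piece.} Let $\Phi\supseteq I$ satisfy
$\rho(\Phi)=r(\Phi)\leq m/5$. We claim that there are a set $Q\subseteq V-\Phi$
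and a vertex $h\in Q$, from which all of $Q$ can be reached by directed paths
inside $Q$, such that
\begin{equation}
d\leq r(\Phi\cup Q^+)-r(\Phi)<2d. \label{piece}
\end{equation}

Let $\theta=|H|+\rho(\Phi)$, so that $\theta<m/3$. For $h\notin\Phi$, let $C_h$
be the set of vertices reachable from $h$ by directed paths avoiding $\Phi$,
including $h$ itself. If $U$ is a union of sets $C_h$, there is no arc from $U$
to $V-(U\cup\Phi)$. Moreover $rk[U,\Phi]\leq\rho(\Phi)$. By (b) we get
$\rho(U)\leq\theta$, and by Lemma 5(2):
\begin{equation}
r(U)\leq\theta\quad\text{or}\quad r(V-U)\leq\theta. \label{alt}
\end{equation}

Assume that $r(C_h)\leq\theta$ for all $h$. The union of all the sets $C_h$ is
$V-\Phi$, of rank at least $4m/5>\theta$. By adding them one at a time, we find a
union $U$ such that $\theta<r(U)\leq2\theta$. Then (\ref{alt}) gives
$m=r(V)\leq3\theta$, a contradiction.

So $r(C_h)>\theta$ for some $h$, and (\ref{alt}) gives
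$r(C_h)\geq m-\theta\geq r(\Phi)+d$. Start from $Q=\{h\}$ and add the vertices of
$C_h$ one at a time, each being the end of an arc from the current set $Q$. By
(a), the difference in (\ref{piece}) is initially at most $d$ and increases by
less than $d$ at each step. It is at least $d$ when $Q=C_h$. The first set $Q$
for which it is at least $d$ satisfies the claim.

\bigskip

\textit{Step 4: a triangular family.} By Lemma 5(3), choose $\Phi_0\supseteq I$
such that $\rho(\Phi_0)=r(\Phi_0)=|I|$. As long as $r(\Phi_{i-1})\leq m/5$, apply
Step 3 to $\Phi_{i-1}$ and obtain $Q_i$ and $h_i$. The set
$\Phi_{i-1}\cup Q_i^+$ has rank less than $m/5+2d<m$. By Lemma 5(3), it is
contained in a set $\Phi_i$ of the same rank such that
$\rho(\Phi_i)=r(\Phi_i)$.

Each step increases the rank by at least $d$ and by less than $2d$. So the
process stops after $t$ steps, where $m/5<m/10+2dt$, that is, $t>m/(20d)$.

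By (\ref{piece}), there are $d$-element sets $J_i\subseteq Q_i^+-\Phi_{i-1}$ such
that $r(\Phi_{i-1}\cup J_i)=r(\Phi_{i-1})+d$. Their union $J$ is free. Let
$Q=Q_1\cup\cdots\cup Q_t$. Let $S(h_i)$ be the set of vertices of $J$ reachable
from $h_i$ by a directed path whose vertices, except possibly the last one, are
in $Q$. This family is definable, with $J$, $Q$ and $\{h_1,\ldots,h_t\}$ as
additional parameters.

We have $J_i\subseteq S(h_i)$. The set $\Phi_i$ contains $Q_j^+$ for $j\leq i$
and is disjoint from $Q_j$ for $j>i$. Hence the paths considered from $h_i$ stay
in $\Phi_i$, and $S(h_i)\cap J_j=\varnothing$ for $j>i$. It follows that the sets
$S(h_i)$ are linearly independent, and that for $i<j$ the sets $S(h_i)$ and
$S(h_j)$ differ on all of $J_j$. The family is separated. $\square$

\bigskip

\textbf{Proof of Theorem 7} : Let $X\subseteq W$ with
$|X|\leq|W|^{1-\varepsilon}$. We remove from $W$ at most two elements not in $X$,
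so that $|W|=3m$. If $W$ is large enough, then $d\leq m/3$ and $|X|\leq m/(20d)$.
By Proposition 9, some free set $E$ with $|E|=|X|$ has a definable linear order.
The set $W-(E\cup X)$ has at least $m$ elements, so by Lemma 5(4) it has a subset
$T$ linked to $E$. Since $W$ is well-linked, $T$ is linked to $X$. We apply Lemma
4(2) twice. $\square$

\section{The grid theorems}

\subsection{Rank-width}

\textbf{Theorem 10} : For every $\varepsilon$ with $0<\varepsilon<1$, there is a
transduction that is $k^{1-\varepsilon}$-universal on every graph of rank-width
at least $k$, for all large enough $k$.

\bigskip

\textbf{Proof} : Let $N=\lfloor k^{1-\varepsilon}\rfloor$ and
$b=\lceil\log(N+1)\rceil$. By Lemma 1(2), there is a well-linked set $W$ with
$k-1$ elements. For $k$ large we have $2Nb\leq|W|^{1-\varepsilon/2}$. By Theorem
7, a subset $J$ of $W$ with $2Nb$ elements has a definable linear order. We cut
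$J$ into $2N$ consecutive blocks of length $b$. The set of first elements of the
blocks is a parameter.

Let $\Gamma$ have size at most $N$. We give its vertices distinct names in
$\{0,1\}^b$. We write the name of each vertex in one block. For each edge, we
write the names of its two ends in two further consecutive blocks. Three subsets
of $J$ record the positions of the letters 1, the first elements of the vertex
blocks, and the first elements of the pairs of edge blocks. They are the only
parameters that depend on $\Gamma$, and they are computed in polynomial time.

Two elements of $J$ occupy the same position in their blocks iff the intervals
that precede them in these blocks have the same cardinality. This is definable,
because $J\subseteq W$. Hence a formula can say that two blocks carry the same
word. We take as vertices the first elements of the vertex blocks. Two of them
are adjacent iff some pair of edge blocks carries their two names. $\square$

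\bigskip

In particular, a fixed transduction defines the square grid of side
$\lfloor k^{1/2-\varepsilon}\rfloor$. Since bounded clique-width and bounded
rank-width are equivalent [OumSey], we also have a new proof of the theorem of
[CouOum] recalled in the introduction.

\bigskip

\textbf{Remark} : These exponents are optimal. For large $n$, there are graphs
with $n$ vertices and rank-width $k\geq n/4$ [LLO]. A grid defined in such a
graph has side at most $2\sqrt{k}$. Moreover, a transduction with $q$ parameters
defines in it at most $2^{4qk}$ graphs, whereas there are $2^{\Omega(N\log N)}$
non-isomorphic graphs of size at most $N$. Hence $N$-universality implies
$N=O(k/\log k)$.

\subsection{Clique-width}

\textbf{Theorem 11} : There is a transduction that is $k^{1/64}$-universal on
every graph of clique-width at least $k$, for all large enough $k$.

\bigskip

Theorem 10 does not suffice when the rank-width is much smaller than $k$. In that
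case some cut has many distinct rows and low rank. We will map these rows, by a
definable hash function, to distinct subsets of a set with $O(\log k)$ elements.

\bigskip

\textbf{Lemma 12} : Let $F$ and $X$ be disjoint sets of vertices such that
$A[F,X]$ has distinct nonzero rows and rank at most $t$. Let $s\geq2$ be a real
number and $\ell\geq1$ an integer such that $2^{\ell}\leq|F|/t^s$. There are sets
$F'\subseteq F$ and $X'\subseteq X$, with $|F'|\geq|F|/t^s$ and $p=|X'|\leq t$,
such that $A[F',X']$ has distinct nonzero rows and:

(1) Every subset of $X'$ with at most $\sqrt{p}/4$ elements is well-linked in
$G$.

(2) There is a definable family of $2^{\ell}$ distinct subsets of a set
$X_0\subseteq X'$ such that $|X_0|\leq8\ell p^{1/s}$.

\bigskip

\textbf{Proof} : For a nonzero subspace $L$ of the row space, let $\nu(L)$ be the
number of rows in $L$. Choose $L$ maximizing $\nu(L)/(\dim L)^s$. Let
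$p=\dim L$, and let $F'$ index the rows in $L$. Comparison with the whole row
space gives $|F'|\geq|F|/t^s$. Choose a set $X'$ of $p$ columns on which $L$
projects bijectively. We identify $L$ with GF(2)$^{X'}$, and each vertex of $F'$
with its row. The choice of $L$ implies:

\medskip

($*$) A subspace of dimension $j$ contains at most $(j/p)^s|F'|$ elements of
$F'$.

\medskip

(1) Let $U\subseteq V$. By complementing $U$ if necessary, we may assume that
$a=|U\cap X'|\leq p/2$. It is enough to prove that
$\rho(U)\geq\min\{a,\sqrt{p}/8\}$. Assume that $e=a-\rho(U)\geq1$.

The rows in $F'\cap U$ span a space of dimension at most $a+\rho(U)=e+2\rho(U)$.
Those in $F'-U$ span a space of dimension at most $p-a+\rho(U)=p-e$. Both bounds
are at most $p$. By ($*$) and since $s\geq2$,
\[
1\leq\Bigl(\frac{e+2\rho(U)}{p}\Bigr)^2+1-\frac{e}{p}.
\]
Hence $2\rho(U)\geq\sqrt{e}(\sqrt{p}-\sqrt{e})$. As $1\leq e\leq p/2$, this is at
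least $(1-1/\sqrt{2})\sqrt{p}>\sqrt{p}/4$.

\medskip

(2) Let $\pi=4\ell p^{1/s-1}$, and fix $2^{\ell}$ elements of $F'$. If $\pi>1$,
we take their rows and $X_0=X'$. Otherwise, put each element of $X'$ in $X_0$
with probability $\pi$, and each element of $F'$ in a set $R$ with probability
$1/2$, all independently. For $f\in L$, let
\[
g(f)=\sum_{z\in R}(f\cdot z)\,z,\qquad S(f)=g(f)\cap X_0,
\]
where $f\cdot z$ is the scalar product over $X'$. The family $(S(f))_{f\in F'}$
is given by the product $A[F',X']\,A[X',R]\,A[R,X_0]$, so it is definable.

Let $f\neq f'$ and $w=f+f'$. The vectors orthogonal to $w$ form a hyperplane. By
($*$), a fraction at least $1-(1-1/p)^s\geq1/p$ of the elements $z$ of $F'$
satisfy $w\cdot z=1$. By ($*$) again, they span a space $L_w$ of dimension at
least $p^{1-1/s}$. The vector $g(w)$ is uniformly distributed in $L_w$. Let $B$
be a set of columns on which $L_w$ projects bijectively. For a given $X_0$, we
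have $S(f)=S(f')$ with probability at most $2^{-|B\cap X_0|}$. Averaging over
$X_0$, we get the bound
\[
(1-\pi/2)^{|B|}\leq\exp(-\pi p^{1-1/s}/2)=\exp(-2\ell).
\]
So two of the fixed elements have the same image with probability less than
$4^{\ell}\exp(-2\ell)/2<1/2$. By Markov's inequality, $|X_0|>8\ell p^{1/s}$ with
probability at most $1/2$. Some choice of $R$ and $X_0$ avoids both events.
$\square$

\bigskip

\textbf{Proof of Theorem 11} : Let $t=rwd(G)$. If $t\geq k^{1/40}$, we use
Theorem 10 with $\varepsilon=1/3$ and with $\lceil k^{1/40}\rceil$ in place of
$k$. Assume that $t<k^{1/40}$. We apply Lemma 1(3) to a decomposition of width
$t$. For $k$ large, we get disjoint sets $F$ and $X$ such that $|F|\geq k/3$ and
$A[F,X]$ has distinct nonzero rows and rank at most $t$.

Let $\ell=\lfloor(\log k)/3\rfloor$. We have
$|F|/t^{20}\geq\sqrt{k}/3\geq2^{\ell}$. Lemma 12 with $s=20$ gives $F'$, $X'$,
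$p$ and $X_0$. We claim that there is a definable family of $2^{\ell}$ distinct
subsets of a set with at most $16\ell$ elements.

\medskip

\textit{Case 1} : $p<\ell^{20}$. We apply Lemma 12 again, to $F'$ and $X'$, with
$s=20\log\ell$. This is possible for large $k$, because $|F'|\geq\sqrt{k}/3$ and
$p^s\leq2^{400(\log\ell)^2}=k^{o(1)}$. Since $p^{1/s}\leq2$, the claim follows.

\medskip

\textit{Case 2} : $p\geq\ell^{20}$. Then $|X_0|\leq8p^{1/10}$, and we may assume
that $|X_0|\geq2\ell$. Choose $X_1\subseteq X_0$ with $2\ell$ elements. A random
linear map from GF(2)$^{X_0}$ to GF(2)$^{X_1}$ is injective on our $2^{\ell}$
sets with positive probability. It is thus enough to show that \emph{every}
$X_0\times X_0$ matrix is definable.

Choose $X_0\subseteq J\subseteq W\subseteq X'$ with $|J|=|X_0|^2\leq64p^{1/5}$
and $|W|=\lfloor\sqrt{p}/4\rfloor$. The set $W$ is well-linked, and
$|J|\leq|W|^{1/2}$ for $k$ large. By Theorem 7, $J$ has a definable linear order.
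Cut $J$ into $|X_0|$ blocks of length $|X_0|$. If $x$ and $y$ are the $i$-th and
the $j$-th elements of $X_0$, write the entry $(x,y)$ at position $j$ of block
$i$. This position is definable from $x$ and $y$ by comparing cardinalities of
subsets of $W$. The claim is proved.

\medskip

The Sauer--Shelah lemma [Sau] says that a family of more than
$\sum_{i\leq j}\binom{n}{i}$ subsets of an $n$-element set shatters a set with
more than $j$ elements, that is, has all its subsets as traces. We have
\[
\sum_{i\leq\ell/10}\binom{16\ell}{i}\leq(160\exp(1))^{\ell/10}<2^{\ell}.
\]
Hence our family $(S(f))$ shatters a set with more than $\ell/10$ elements.

Let $N=\lfloor k^{1/64}\rfloor$ and $b=\lceil\log N\rceil$. For $k$ large,
$2b\leq\ell/10$. Take disjoint $b$-element subsets $Y_1$ and $Y_2$ of the
shattered set. For all $\alpha\subseteq Y_1$ and $\beta\subseteq Y_2$, fix a
vertex $f_{\alpha,\beta}$ such that
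$S(f_{\alpha,\beta})\cap(Y_1\cup Y_2)=\alpha\cup\beta$. These vertices form a
list of length at most $4N^2$. On this list, having the same first index and
having the same second index are definable relations.

Given $\Gamma$ of size at most $N$, we name its vertices by distinct subsets of
$Y_1$ and its edges by distinct subsets of $Y_2$. A first parameter consists of
the vertices $f_{\alpha,\varnothing}$, which represent the vertices $\alpha$ of
$\Gamma$. A second parameter consists of the vertices $f_{\alpha,\beta}$ such
that $\alpha$ is an end of the edge $\beta$. Distinct vertices $\alpha$ and
$\alpha'$ are adjacent iff the second parameter contains $f_{\alpha,\beta}$ and
$f_{\alpha',\beta}$ for some $\beta$. This is definable. $\square$

\section{Lower bounds for monadic second-order polynomials}

For an MS formula $\varphi(X_1,\ldots,X_q)$, the \emph{basic MS-polynomial} of
[Cou] is
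\[
P_{\varphi}(G)=\sum_{G\vDash\varphi(A_1,\ldots,A_q)}\;\prod_{i=1}^{q}\prod_{a\in A_i}x_a^{(i)}.
\]
A \emph{projection} of a polynomial is obtained by replacing each indeterminate
by 0, by 1 or by an indeterminate. For $0<\varepsilon<1$ we let
\[
N_{\varepsilon}(G)=\max\{rwd(G)^{1-\varepsilon},\;cwd(G)^{1/64}\}.
\]
By merging the transductions of Theorems 10 and 11, we obtain a transduction
$\tau_{\varepsilon}$ that is $N_{\varepsilon}(G)$-universal on every graph $G$
for which this number is large enough.

\bigskip

\textbf{Theorem 13} : For every $\varepsilon$ and every MS formula $\psi$, there
is an MS formula $\varphi$ with the following property. If $N_{\varepsilon}(G)$
is large enough, then $P_{\psi}(\Gamma)$ is a projection of $P_{\varphi}(G)$ for
every loop-free graph $\Gamma$ of size at most $N_{\varepsilon}(G)$.

\bigskip

\textbf{Proof} : Let $\tau_{\varepsilon}=(\delta,\eta)$ have parameters
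$Z_1,\ldots,Z_q$. Let $\psi^{\#}$ be obtained from $\psi$ by restricting all
variables, free or bound, to $\delta$, and by replacing adjacency by $\eta$. We
introduce new set variables $Z_i'$, and let $\varphi$ be the conjunction of
$\psi^{\#}$ and of the conditions $Z_i'=V-Z_i$.

Let $B_1,\ldots,B_q$ be values of the parameters that define $\Gamma$. For
$a\in B_i$, replace the indeterminates of $a$ associated with $Z_i$ and $Z_i'$ by
1 and 0 respectively. For $a\notin B_i$, replace them by 0 and 1. The terms that
remain are those where $Z_i=B_i$ for all $i$. Their sum is $P_{\psi}(\Gamma)$, up
to the names of the indeterminates. $\square$

\bigskip

\textbf{Corollary 14} : For every $\varepsilon$, there is an MS formula $\varphi$
such that, if $N_{\varepsilon}(G)$ is large enough, the permanent of order
$t=\lfloor\sqrt{N_{\varepsilon}(G)}/2\rfloor$ is a projection of
$P_{\varphi}(G)$. Hence the sequence $P_{\varphi}(G_n)$ is VNP-hard for every
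sequence of graphs such that $cwd(G_n)\geq n^{\Omega(1)}$.

\bigskip

\textbf{Proof} : Let $\Gamma$ be $K_{t,t}$ with every edge subdivided once, where
$t\geq3$. Its size is at most $4t^2$. Let $\psi(X)$ say that the vertices of $X$
have degree 2, and that every vertex of larger degree has exactly one neighbour
in $X$. Then $P_{\psi}(\Gamma)$ is the permanent, which is VNP-complete over the
rationals [Val]. $\square$

\bigskip

These two results are unconditional. For lower bounds on running time we use the
following form of the exponential time hypothesis of [IPZ]. It concerns circuits,
and all large input sizes.

\bigskip

(H) There is $c>0$ such that, for every large enough $N$, no Boolean circuit of
size $2^{cN}$ decides the satisfiability of the 3-CNF formulas with $N$ clauses.

\bigskip

A non-uniform hypothesis is also used in [Gan+]. We need one because we do not
give an efficient algorithm for finding the parameters that depend only on $G$.
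In return, the lower bound holds for each graph separately, after any
preprocessing of this graph.

\bigskip

\textbf{Theorem 15} : Assume (H). For every $\varepsilon$, there are an MS
formula $\chi(Z_1,\ldots,Z_q)$ and a constant $c'>0$ with the following property.
If $N_{\varepsilon}(G)$ is large enough, then every Boolean circuit that decides
from the characteristic vectors of $B_1,\ldots,B_q$ whether
$G\vDash\chi(B_1,\ldots,B_q)$ has size at least $2^{c'N_{\varepsilon}(G)}$.

\bigskip

\textbf{Proof} : Let $\gamma$ express 3-colorability, and let $\chi=\gamma^{\#}$
be as in the proof of Theorem 13. A 3-CNF formula with $N$ clauses can be
transformed in polynomial time into a graph of size at most $CN$ that is
3-colorable iff the formula is satisfiable, where $C$ is a constant [GJS]. Take
$N=\lfloor N_{\varepsilon}(G)/C\rfloor$. By universality, the nonconstant bits of
the parameters that define this graph in $G$ are computed by a circuit of size
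$N^{O(1)}$. A circuit of size $\sigma$ for $\chi$ on $G$ thus gives a circuit of
size $\sigma+N^{O(1)}$ for satisfiability, and (H) applies. $\square$

\bigskip

\textbf{Corollary 16} : Assume (H). Let $\mathcal{C}$ be a class of graphs on
which every basic MS-polynomial can be evaluated in polynomial time, for values 0
and 1 of the indeterminates. The exponent may depend on the polynomial. Then the
graphs $G$ of $\mathcal{C}$ with $n$ vertices satisfy
\[
cwd(G)=O((\log n)^{64})\qquad\text{and}\qquad rwd(G)\leq(\log n)^{1+o(1)}.
\]
The same holds if every MS sentence can be checked in polynomial time on the
vertex-labelled graphs of $\mathcal{C}$.

\bigskip

\textbf{Proof} : With the variables $Z_i'$ of Theorem 13, one evaluation decides
whether $G\vDash\chi(B_1,\ldots,B_q)$. So does one call to a model checking
algorithm, the sets $B_i$ being labels. In both cases we obtain circuits of size
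$n^{O(1)}$. By Theorem 15, $N_{\varepsilon}(G)=O(\log n)$ for each
$\varepsilon$. $\square$

\bigskip

No closure property of $\mathcal{C}$ is required. The next example shows that the
exponent 1 in the bound on rank-width cannot be lowered.

\bigskip

\textbf{Example 17} : Let $\mathcal{C}$ consist of the graphs $G$ with $n$
vertices that are the disjoint union of a graph $H$ with at most $\log n$
vertices and of an edgeless graph $K$. By [LLO], their rank-width can be
$\Omega(\log n)$. By Corollary 27 of [Cou], $P_{\varphi}(G)$ is a sum of a fixed
number of products $P_{\psi}(H)P_{\psi'}(K)$. The first factors are evaluated by
exhaustive search in time $2^{O(\log n)}$. The second ones are evaluated by
Corollary 31 of [Cou], since $K$ has clique-width 1. Hence $\mathcal{C}$
satisfies the hypothesis of Corollary 16.

\section{Conclusion}

Every graph of clique-width $k$ contains definable copies of all graphs of size
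polynomial in $k$. Under (H), the evaluation of all MS-polynomials in polynomial
time therefore cannot be extended from bounded clique-width to any class whose
clique-width is more than polylogarithmic.

Our method leaves three questions open.

First, can Theorem 7 be improved so as to order a constant fraction of a
well-linked set? Theorem 10 would then hold for size $\Omega(k/\log k)$, which is
optimal up to a constant factor.

Second, do polynomial bounds hold without the predicate $Even$? We use it in an
essential way to express that two sets are linked.

Third, our grids are defined by formulas, and they need not be vertex-minors. We
obtain no polynomial bound for the theorem of [GKMW]. For the same reason, the
hard polynomials of Section 6 are constructed for the purpose. Is the
multivariate interlace polynomial itself hard on every class of polynomially
large rank-width?

\section{References}

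\setlength{\parskip}{6pt}

[BES] L. Babai, P. Erd\H{o}s, S. Selkow, Random graph isomorphism, SIAM J.
Comput. \textbf{9} (1980) 628--635.

[BluCou] A. Blumensath, B. Courcelle, Monadic second-order definable graph
orderings, Logical Methods in Computer Science \textbf{10}(1) (2014).

[BukSud] B. Bukh, B. Sudakov, Induced subgraphs of Ramsey graphs with many
distinct degrees, J. Combin. Theory B \textbf{97} (2007) 612--619.

[CheChu] C. Chekuri, J. Chuzhoy, Polynomial bounds for the grid-minor theorem, J.
ACM \textbf{63}(5) (2016).

[CorRot] D. Corneil, U. Rotics, On the relationship between clique-width and
treewidth, SIAM J. Comput. \textbf{34} (2005) 825--847.

[Cou] B. Courcelle, A multivariate interlace polynomial, arXiv preprint, February
2007, revised March 2007.

[CMR] B. Courcelle, J. A. Makowsky, U. Rotics, On the fixed parameter complexity
of graph enumeration problems definable in monadic second-order logic, Discrete
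Applied Math. \textbf{108} (2001) 23--52.

[CouOum] B. Courcelle, S. Oum, Vertex-minors, monadic second-order logic, and a
conjecture by Seese, J. Combin. Theory B \textbf{97} (2007) 91--126.

[Gan+] R. Ganian, P. Hlin\v{e}n\'{y}, A. Langer, J. Obdr\v{z}\'{a}lek, P.
Rossmanith, S. Sikdar, Lower bounds on the complexity of MSO$_1$ model-checking,
J. Comput. System Sci. \textbf{80} (2014) 180--194.

[GJS] M. Garey, D. Johnson, L. Stockmeyer, Some simplified NP-complete graph
problems, Theoret. Comput. Sci. \textbf{1} (1976) 237--267.

[GGRW] J. Geelen, B. Gerards, N. Robertson, G. Whittle, Obstructions to
branch-decomposition of matroids, J. Combin. Theory B \textbf{96} (2006)
560--570.

[GGW] J. Geelen, B. Gerards, G. Whittle, Excluding a planar graph from
GF($q$)-representable matroids, J. Combin. Theory B \textbf{97} (2007) 971--998.

[GKMW] J. Geelen, O. Kwon, R. McCarty, P. Wollan, The grid theorem for
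vertex-minors, J. Combin. Theory B \textbf{158} (2023) 93--116.

[IPZ] R. Impagliazzo, R. Paturi, F. Zane, Which problems have strongly
exponential complexity?, J. Comput. System Sci. \textbf{63} (2001) 512--530.

[KlaRue] F. Klaedtke, H. Rue\ss, Monadic second-order logics with cardinalities,
Proceedings of ICALP 2003, Lec. Notes Comput. Sci. \textbf{2719} (2003) 681--696.

[KreTaz] S. Kreutzer, S. Tazari, Lower bounds for the complexity of monadic
second-order logic, Proceedings of LICS 2010, pp. 189--198.

[LLO] C. Lee, J. Lee, S. Oum, Rank-width of random graphs, J. Graph Theory
\textbf{70} (2012) 339--347.

[Oum] S. Oum, Rank-width and vertex-minors, J. Combin. Theory B \textbf{95}
(2005) 79--100.

[OumSey] S. Oum, P. Seymour, Approximating clique-width and branch-width, J.
Combin. Theory B \textbf{96} (2006) 514--528.

[Rao] M. Rao, Clique-width of graphs defined by one-vertex extensions, Discrete
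Math. \textbf{308} (2008) 6157--6165.

[RobSey] N. Robertson, P. Seymour, Graph minors X. Obstructions to
tree-decomposition, J. Combin. Theory B \textbf{52} (1991) 153--190.

[Sau] N. Sauer, On the density of families of sets, J. Combin. Theory A
\textbf{13} (1972) 145--147.

[Sie] S. Siebertz, Definable decompositions for graphs of bounded cliquewidth,
arXiv:2611.36387, November 2026.

[Val] L. Valiant, Completeness classes in algebra, Proceedings of STOC 1979, pp.
249--261.

\end{document}
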